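\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ep}{\epsilon}

\title[Homogeneous Marcinkiewicz multipliers]
{A short proof of the Marcinkiewicz theorem\\
for homogeneous multipliers in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Consider a bounded function $m$ on $\R^2$ with $m(\lambda\xi)=m(\xi)$ for all
$\lambda>0$, and the operator $T$ given by $\widehat{Tf}=m\widehat f$. A
question of Rubio de Francia asks whether $T$ is bounded on $L^p$ once the
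profiles $h_\pm(t)=m(t,\pm1)$ obey a scale invariant condition on one
derivative. Duoandikoetxea and Moyua \cite{DM} proved this under an $L^2$
condition. Carbery and Seeger \cite[Theorem 1.1]{CS} reached the endpoint,
which is the hypothesis of the one-dimensional Marcinkiewicz theorem. We give a
short proof of their result.

\begin{theorem}[Carbery and Seeger]\label{main}
Suppose that
\begin{equation}\label{hyp}
\|h_\pm\|_\infty\le A,\qquad
\sup_{k\in\Z}\int_{2^k\le|t|\le2^{k+1}}|dh_\pm(t)|\le A .
\end{equation}
Then $\|Tf\|_p\le C_pA\|f\|_p$ for $1<p<\infty$.
\end{theorem}

The bound on $\|h_\pm\|_\infty$ is clearly necessary. In \cite{CS} it is
implicit in the statement and explicit in the proof.

The proof in \cite{CS} regularizes $h_\pm$, cuts $m$ into dyadic rectangles and
applies weighted inequalities in three directions to each piece. This leads to
a new maximal operator, in which directional maximal functions are integrated
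against $|h'_\pm|$. It is estimated by the method of Nagel, Stein and Wainger
\cite{NSW} in the form due to Christ (see \cite{C}): first for $p\ge2$, and
then for $p<2$ by a bootstrap that interpolates between $L^p(\ell^p)$ and
$L^p(\ell^\infty)$ inequalities. For later work on such maximal estimates see
\cite{A}, \cite{PR} and the survey \cite{DP}.

Two observations shorten this argument. The first is that $m$ is an average of
step functions with one step in each dyadic sector. This disposes of $h_\pm$ at
the outset, and only the ordinary maximal operator along a lacunary sequence of
directions remains. No regularization, decomposition into rectangles or new
maximal operator is needed. The second is that at any point at most $\ep^{-2}$
terms of a square function can exceed $\ep$ times the square function. With
this count the lacunary maximal theorem of \cite{NSW} can be proved in a few
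lines, for all $p>1$ at once, without interpolation or vector-valued maximal
inequalities. We therefore prove that theorem and do not quote it.

The remaining ideas are borrowed. The reduction of multipliers to step
functions is familiar on the line; see \cite{CRS} and, for the averaging used
here, \cite[Proposition 2.9]{CCDLO}. The passage from a maximal function to
sector multipliers through a weighted inequality is due to C\'ordoba and
R.~Fefferman \cite{CRF}, and is also used in \cite{NSW}, \cite{CS}, \cite{CR}.
Lemma \ref{pointwise} is a form of the pointwise estimate of \cite{NSW}, and
the idea of bounding the norm of the maximal operator in terms of itself is
Christ's.

We quote only the following classical results, all of which are used in
\cite{CS} as well. Here $M$ is the centered Hardy--Littlewood maximal operator
on $\R$, $H$ is the Hilbert transform, and $1<p<\infty$.

\begin{itemize}
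\item[(a)] \emph{The maximal theorem} \cite[ch.~I, III]{S}. $M$ is bounded on
$L^p(\R)$, and for $r>0$
\[
\int|f(x-ry)|(1+|y|)^{-2}\,dy\le C\,Mf(x).
\]
\item[(b)] \emph{The inequality of C\'ordoba and C.~Fefferman} \cite{CCF}. For
$\sigma>1$ and $w\ge0$,
\[
\int_\R|Hf|^2w\le C_\sigma\int_\R|f|^2\,[M(w^\sigma)]^{1/\sigma}.
\]
\item[(c)] \emph{The Marcinkiewicz theorem for smooth symbols}
\cite[ch.~IV, \S6]{S}. If $\mu$ is smooth off the coordinate axes and
$|\xi^\alpha\partial^\alpha\mu(\xi)|\le1$ for $\alpha\in\{0,1\}^2$, then $\mu$
is a Fourier multiplier of $L^p(\R^2)$ with norm at most $C_p$.
\end{itemize}

In \S2 we reduce Theorem \ref{main} to the maximal estimate, which is proved in
\S3. We write $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. Constants may
change from one occurrence to the next, but depend only on their subscripts and
on cutoff functions fixed once and for all.

\section{Reduction to lacunary directions}

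By Plancherel's theorem and duality we may take $p>2$. Treating the four
quadrants separately and reflecting the coordinates, we may also assume that
$m(\xi)=h(\xi_1/\xi_2)$ for $\xi_1,\xi_2>0$ and that $m=0$ elsewhere, where $h$
satisfies \eqref{hyp} on $(0,\infty)$. After a change on a countable set, which
does not affect $T$, the function $h$ is right continuous.

On $J_k=[2^k,2^{k+1})$ we then have $h(t)=\nu_k([2^k,t])$, where the measure
$\nu_k$ consists of the mass $h(2^k)$ at $2^k$ and of $dh$ on the interior of
$J_k$. Its total variation is at most $2A$. Hence $d\nu_k=2A\,a_k\,d\mu_k$,
with a probability measure $\mu_k$ on $J_k$ and a Borel function $|a_k|\le1$.
Choose points $s_k\in J_k$, $|k|\le N$, independently with distributions
$\mu_k$. Then
\begin{equation}\label{average}
h(t)\one_{[2^{-N},2^{N+1})}(t)
=2A\;\E\sum_{|k|\le N}a_k(s_k)\one_{[s_k,2^{k+1})}(t),\qquad t>0 .
\end{equation}

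Fix a real function $\chi\in C_0^\infty(\R)$, supported in $(0,\infty)$ and
equal to $1$ on $[1/2,4]$, and put
\[
\widehat{R_kf}(\xi)=\chi(2^{-k}\xi_1/\xi_2)\widehat f(\xi),\qquad
Gf=\Big(\sum_{k\in\Z}|R_kf|^2\Big)^{1/2}.
\]
If $b(t)=\sum_k\pm\chi(2^{-k}t)$, then $b$, $tb'$ and $t^2b''$ are bounded
uniformly in the signs. So (c) applies to $b(\xi_1/\xi_2)$, and Khintchine's
inequality gives
\begin{equation}\label{LP}
\|Gf\|_q\le C_q\|f\|_q,\qquad 1<q<\infty .
\end{equation}

Let $P_s$ be the Fourier projection onto the half-plane $\{\xi_1\ge s\xi_2\}$.
The operator
\[
S_k=P_{s_k}(I-P_{2^{k+1}})
\]
projects onto the sector $s_k\le\xi_1/\xi_2<2^{k+1}$ of the first quadrant, and
there the symbol of $R_k$ equals $1$. For Schwartz functions $f$ and $g$ it
follows from \eqref{average}, by the theorems of Plancherel and Fubini and
dominated convergence, that
\[
\langle Tf,g\rangle
=2A\lim_{N\to\infty}\E\sum_{|k|\le N}a_k(s_k)\langle S_kR_kf,R_kg\rangle .
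\]
The sum is at most $\|(\sum_k|S_kR_kf|^2)^{1/2}\|_p\,\|Gg\|_{p'}$ in absolute
value. In view of \eqref{LP}, the theorem thus follows from two applications of
the inequality
\begin{equation}\label{vector}
\Big\|\Big(\sum_{|k|\le N}|P_{s_k}f_k|^2\Big)^{1/2}\Big\|_p
\le C_p\Big\|\Big(\sum_{|k|\le N}|f_k|^2\Big)^{1/2}\Big\|_p ,
\end{equation}
in which the points $s_k\in[2^k,2^{k+1}]$ are now fixed but arbitrary.

To prove \eqref{vector}, let
\[
M_sf(x)=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x_1-y,x_2+sy)|\,dy,
\qquad \fM f=\max_{|k|\le N}M_{s_k}f .
\]
On each line parallel to $(1,-s)$, parametrized by $x_1$, the operator $M_s$
acts as $M$ and $P_s$ acts as $\frac12(I+iH)$. By (a) and Fubini's theorem,
$M_s$ is bounded on $L^q(\R^2)$, $1<q<\infty$, uniformly in $s$. Now take
$q=(p/2)'$ and fix $\sigma\in(1,q)$. Applying (b) on lines and then H\"older's
inequality, we get for $0\le w\in L^q$
\[
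\int\sum_k|P_{s_k}f_k|^2w
\le C_\sigma\int\sum_k|f_k|^2\,[M_{s_k}(w^\sigma)]^{1/\sigma}
\le C_\sigma\Big\|\sum_k|f_k|^2\Big\|_{p/2}
\|\fM(w^\sigma)\|_{q/\sigma}^{1/\sigma}.
\]
On taking the supremum over $\|w\|_q\le1$, we see that \eqref{vector}, and with
it Theorem \ref{main}, is a consequence of the next result, used with the
exponent $q/\sigma$.

\begin{proposition}[Nagel, Stein and Wainger]\label{maximal}
For $1<p<\infty$ we have $\|\fM f\|_p\le C_p\|f\|_p$, with $C_p$ independent of
$N$ and of the points $s_k\in[2^k,2^{k+1}]$.
\end{proposition}

\section{$L^p$-estimates for the maximal operator}

Let $M_*$ be the composition of the maximal operators in the two coordinate
directions; it is bounded on $L^p(\R^2)$ by (a). We first show that $M_*$
controls the contribution to $M_sw$ of the frequencies away from the line
$\xi_1=s\xi_2$.

\begin{lemma}\label{pointwise}
If $0\le w\in L^p(\R^2)$ and $s\in[2^k,2^{k+1}]$, then almost everywhere
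\[
M_sw\le C\,M_*(w+Gw)+C\,M_s(R_kw).
\]
\end{lemma}

\begin{proof}
Fix a Schwartz function $\varphi\ge\one_{[-1,1]}$ with $\widehat\varphi$
supported in $[-1,1]$. A large multiple of $\psi^2$ will do, if
$\widehat\psi\in C_0^\infty(-\frac12,\frac12)$ is even, nonnegative and not
zero. The operator
\[
A_rf(x)=\int f(x_1-ry,x_2+rsy)\varphi(y)\,dy
\]
has symbol $\widehat\varphi(r(\xi_1-s\xi_2))$. Since $w\ge0$ we have
$M_sw\le\sup_rA_rw$, where $r$ runs over the positive rationals. By (a),
$|A_rR_kw|\le C\,M_s(R_kw)$. It remains to estimate $A_ru$ for $u=w-R_kw$.

Where the symbol of $A_r(I-R_k)$ does not vanish, we have
$\xi_1/\xi_2\notin[s/2,2s]$, and therefore
\[
rs|\xi_2|\le2r|\xi_1-s\xi_2|\le2 .
\]
So this symbol is unchanged when multiplied by $\eta(rs\xi_2)$, where
$\eta\in C_0^\infty(\R)$ equals $1$ on $[-2,2]$. Define a Schwartz function
$K$, independent of $r$, $s$ and $k$, by
$\widehat K(\xi)=\widehat\varphi(\xi_1-\xi_2)\eta(\xi_2)$. We have shown that
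\[
A_ru(x)=\int_{\R^2}u(x_1-ry_1,x_2-rsy_2)K(y)\,dy ,
\]
first for $w\in L^2\cap L^p$ and then by density for $w\in L^p$. Applying (a)
in each variable gives $|A_ru|\le C\,M_*u$. Finally, $|u|\le w+Gw$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maximal}]
Let $B$ be the norm of $\fM$ on $L^p$. It is finite, because only finitely many
directions occur. Take $w\ge0$ with $\|w\|_p=1$ and put $g=Gw$, so that
$\|g\|_p\le C_p$ by \eqref{LP}. For $\ep>0$ let
\[
E_k=\{x:\ |R_kw(x)|>\ep g(x)\}.
\]
Since $\sum_k|R_kw|^2=g^2$, we have almost everywhere
\[
\sum_k\one_{E_k}\le\ep^{-2}
\qquad\text{and}\qquad
|R_kw|\le\ep g+g\one_{E_k}.
\]
By the second inequality and Lemma \ref{pointwise},
\begin{equation}\label{split}
\fM w\le C\Big[M_*(w+g)+\ep\,\fM g+\max_{|k|\le N}M_{s_k}(g\one_{E_k})\Big].
\end{equation}
By the first inequality and the bound for a single direction,
\[
\Big\|\max_{|k|\le N}M_{s_k}(g\one_{E_k})\Big\|_p^p
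\le\sum_{|k|\le N}\|M_{s_k}(g\one_{E_k})\|_p^p
\le C_p\sum_k\int_{E_k}g^p
\le C_p\,\ep^{-2}\|g\|_p^p .
\]
Also $\|\fM g\|_p\le B\|g\|_p$. Taking norms in \eqref{split}, and then the
supremum over $w$, we obtain
\[
B\le C_p\big(1+\ep B+\ep^{-2/p}\big),
\]
where $C_p$ does not depend on $\ep$, $N$ or the $s_k$. The choice
$\ep=1/(2C_p)$ gives $B\le2C_p\big(1+(2C_p)^{2/p}\big)$. This proves the
proposition, and hence Theorem \ref{main}.
\end{proof}

\begin{remark}
The maximal operator of \cite[Proposition 2.1]{CS} was not needed above, but
the random choice of directions also explains its boundedness. Up to
normalization and a splitting into finitely many parts, that proposition
concerns $\sup_k\int M_sw\,d\mu_k(s)$, with probability measures $\mu_k$ on
$J_k$. Since
\[
\max_{|k|\le N}\int M_sw\,d\mu_k(s)\le\E\max_{|k|\le N}M_{s_k}w ,
\]
the $L^p$ bound follows from Proposition \ref{maximal} above by Minkowski's
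inequality and monotone convergence.
\end{remark}

\end{document}
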